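# Exact synthesis of single photon unital channels with birefringent crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which unital polarization channels can be built from wave plates and birefringent crystals with fully resolved delays. Every such channel can be built exactly, except partial dephasing. Six equal crystals suffice whenever the third largest eigenvalue of the process matrix is at least 1/651. Approximating all unital channels within an error $\varepsilon$ takes $(1+o(1))\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$ equal crystals, and this number is optimal. For partial dephasing we also find the exact constant in the rate of convergence.

---

Photon polarization is a common carrier of quantum information, and protocols that use it have to tolerate noise [1]. Testing them calls for a channel whose noise is known in advance and can be selected at will. Birefringent crystals are attractive for this purpose. They are passive, they keep the photon in one spatial mode, and they couple its polarization to an arrival time that the detector ignores. When the delays are much longer than the coherence time, the resulting process does not depend on the shape of the wave packet.

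Shaham and Eisenberg characterized the channels of two equal crystals [2, 3]. Their process matrices have eigenvalues $(1-2s,s,s,0)$, a one-parameter family in the three-parameter set of unital channels. Four crystals with thickness ratios 1:2:2:1 later gave a variable isotropic depolarizer [4]. The closest work to ours is that of Shaham, Karni and Eisenberg [5], who found numerically that these four crystals cover most unital channels. They noted that their scheme misses partial dephasing, and approximated it with a calculated fidelity of at least 99.6%. Di Colandrea *et al* [6] formulated equivalent design equations for patterned wave plates and solved them numerically. Other channel simulators use extra resources, such as an ancillary photon [7]. Here we treat any number of crystals analytically, and prove both what they can do and how many are required.

We write a qubit process as

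$$
\mathcal E(\hat\rho)=\sum_{j,k=1}^4\chi_{jk}\hat E_j\hat\rho\hat E_k^\dagger,\qquad (\hat E_1,\dots,\hat E_4)=(\hat I,i\sigma_z,i\sigma_y,i\sigma_x). \tag{1}
$$

Every unital qubit channel is a Pauli channel preceded and followed by unitary rotations [8]. In this basis the rotations act as $\chi\mapsto O\chi O^T$, where $O$ ranges over all of $SO(4)$. Thus $\chi$ is real and symmetric, and wave plates can diagonalize it with its eigenvalues in any order. Whether a channel can be built therefore depends only on these eigenvalues,

$$
\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4\ge0,\qquad \textstyle\sum_j\lambda_j=1 .
$$

*Partial dephasing* has eigenvalues $\left(\frac{1+d}2,\frac{1-d}2,0,0\right)$ with $0<d<1$. We measure errors by the trace distance $\frac12\mathrm{Tr}|\chi-\chi'|$. Let $\varepsilon_n(d)$ be the least error with which at most $n$ equal crystals approximate this dephasing channel. Let $\varepsilon_n$ be the corresponding error for the worst unital target.

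A stack of $n$ crystals with delays $\tau_j$ has, at frequency $\omega$, the Jones matrix

$$
U(\omega)=W_nD(\tau_n\omega)\cdots W_1D(\tau_1\omega)W_0=\sum_tK_te^{it\omega}, \tag{2}
$$

where $D(x)=\mathrm{diag}(e^{ix/2},e^{-ix/2})$. Each $W_j\in SU(2)$ is independent of frequency and can be made of three wave plates [9]. As in [2–5], we assume throughout that wave packets with different delays $t$ do not overlap. Then $\mathcal E(\hat\rho)=\sum_tK_t\hat\rho K_t^\dagger=\langle U\hat\rho U^\dagger\rangle$, where the brackets denote the mean over real $\omega$. Our results are the following.

**(i)** Six equal crystals suffice to realize exactly every unital channel that satisfies either

$$
\lambda_2\le325\,\lambda_3\qquad\text{or}\qquad(\lambda_2-\lambda_3)^2\le8\lambda_4(\lambda_1-\lambda_4). \tag{3}
$$

This includes all channels with $\lambda_3\ge1/651$ and all isotropic depolarizers. Five equal crystals do not suffice for weak isotropic depolarization.

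**(ii)** For $n=6,10,14,\dots$, every unital channel with $\lambda_3\ge2(2/n)^n$ is realized exactly by at most $n$ equal crystals.

**(iii)** A unital channel is realized by some finite stack, with arbitrary thicknesses, if and only if it is not partial dephasing. No fixed number of crystals approximates all unital channels arbitrarily well.

**(iv)** We have $\varepsilon_6\le1/652$, and

$$
\frac12\Big(\frac1{3n}\Big)^n\le\varepsilon_n\le2\Big(\frac2n\Big)^n . \tag{4}
$$

The lower bound holds for all $n\ge2$, and the upper bound for $n=6,10,14,\dots$

**(v)** Let $x_d$ be the smallest positive $x$ at which one of the Bessel functions $J_0(x)$, $J_1(x)$ equals $d$. For every $0<d<1$,

$$
\lim_{n\to\infty}n\,\varepsilon_n(d)^{1/n}=\frac{\pi x_d}{4}. \tag{5}
$$

All the proofs use one reformulation. Write $U=\sum_jq_j\hat E_j$. The functions $q_j(\omega)$ are real, and

$$
\sum_jq_j(\omega)^2=1,\qquad\chi_{jk}=\langle q_jq_k\rangle . \tag{6}
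$$

These are the design equations of [6]. We abbreviate $P=q_1+iq_2$ and $Q=q_3+iq_4$. For $n$ equal crystals we set $\tau_j=1$. Each $q_j$ then belongs to the space $V_n$ of real trigonometric polynomials with frequencies $-n/2,-n/2+1,\dots,n/2$, which has dimension $n+1$.

Conversely, any four functions in $V_n$ whose squares sum to one come from at most $n$ equal crystals. This factorization is known from birefringent filter synthesis [10] and quantum signal processing [11]. We recall its proof, since it supplies the wave-plate settings. Let $N/2>0$ be the highest frequency in $U$. Both $K_{N/2}$ and $K_{-N/2}$ are nonzero, because the $q_j$ are real. Unitarity gives $K_{N/2}K_{-N/2}^\dagger=0$. Hence there is a $W\in SU(2)$ for which the second column of $K_{N/2}W^\dagger$ and the first column of $K_{-N/2}W^\dagger$ vanish. The matrix $UW^\dagger D(-\omega)$ has no frequency above $(N-1)/2$, and repeating this step yields (2).

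We start with the six-crystal scheme of statement (i). Choose a point $(X,Y)$ on the circle $X^2+Y^2=2\lambda_3$, put $C=\sqrt{2\lambda_2-X^2}$, and take

$$
\begin{aligned}
q_1&=A+B\cos2\omega, & q_2&=C\sin\omega+X\sin3\omega,\\
q_3&=Y\cos\omega+X\cos3\omega, & q_4&=\sqrt{2\lambda_4}\,\sin2\omega .
\end{aligned}\tag{7}
$$

These functions lie in $V_6$ and are mutually orthogonal. The last three have mean squares $\lambda_2,\lambda_3,\lambda_4$, so it remains to impose $\sum_jq_j^2=1$. Set $p=\lambda_2-\lambda_3$ and $u=\lambda_4+X(C-Y)$. The $\cos6\omega$ terms cancel. The $\cos4\omega$, constant and $\cos2\omega$ terms require, respectively,

$$
B^2=2u,\qquad A^2=\lambda_1-u,\qquad 2AB=p-X(C+Y).
$$

Real $A$ and $B$ exist whenever

$$
\Phi(X,Y)=8u(\lambda_1-u)-[\,p-X(C+Y)\,]^2 \tag{8}
$$

vanishes, since $\Phi=0$ forces $0\le u\le\lambda_1$. At $X=Y=-\sqrt{\lambda_3}$ we have $u\le\lambda_4-2\lambda_3\le0$, so $\Phi\le0$. By continuity on the circle, it is enough to find a point where $\Phi\ge0$.

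Under the second condition in (3), $X=0$ is such a point. Under the first, consider the arc $X,Y\ge0$. Along it $Z=X(C+Y)$ passes from $0$ to $Z_0=2\sqrt{\lambda_3p}$. On this arc $C\ge Y$, so wherever $Z\le p$ we have $0\le u\le\lambda_4+p\le\lambda_1$. If $Z_0\ge p$, a point with $Z=p$ therefore gives $\Phi\ge0$. If $Z_0<p$, the endpoint $Y=0$ has $u\ge Z_0$ and $\lambda_1-u\ge p-Z_0$, so

$$
\Phi\ge(p-Z_0)(9Z_0-p).
$$

This is nonnegative when $p\le324\lambda_3$, which is the first condition in (3). Since $\lambda_2\le(1-\lambda_3)/2$, that condition holds for $\lambda_3\ge1/651$. It also holds for isotropic channels, which have $\lambda_2=\lambda_3$.

To see that six crystals are needed, suppose that $n\le5$ equal crystals give the eigenvalues $(1-3s,s,s,s)$ with $0<s<1/6$. After diagonalizing $\chi$, we have $q_j=\sqrt{\lambda_j}\,e_j$ with orthonormal $e_1,\dots,e_4\in V_n$, so $n\ge3$. The squares of any orthonormal basis of $V_n$ sum to $n+1$ at every $\omega$, as they do for the basis of sines and cosines. For odd $n$, the function $e_1$ changes sign under $\omega\to\omega+2\pi$. At one of its zeros, (6) gives $1\le s(n+1)<1$, a contradiction. For $n=4$, complete the basis with $e_5$. Then (6) becomes

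$$
\big(\sqrt{1-4s}\,e_1-\sqrt s\,e_5\big)\big(\sqrt{1-4s}\,e_1+\sqrt s\,e_5\big)=1-5s>0 .
$$

Degrees of real trigonometric polynomials add under multiplication, so both factors are constant. Then $e_1$ and $e_5$ are both constant and cannot be orthonormal. This proves (i).

We turn to the longer scheme of statement (ii). The case $n=6$ follows from (i), because $2/729>1/651$. Let $n=2m$ with $m\ge5$ odd, and let $\lambda_3\ge2m^{-2m}$. We may assume that both conditions in (3) fail, so $\lambda_3<1/651$. Put

$$
a=\sqrt{2\lambda_3}<0.056,\qquad b=\sqrt{2\lambda_4}\le a,\qquad\gamma_0=2m^{-m}\le a .
$$

The idea is to move a small amplitude $\gamma\in[0,\gamma_0]$ into the outermost temporal modes. This leaves the two small eigenvalues fixed, but changes the two large ones substantially. Define

$$
q_3=\sqrt{a^2-\gamma^2}\,\cos\omega+(-1)^{(m-1)/2}\gamma\cos m\omega,\qquad q_4=b\sin2\omega . \tag{9}
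$$

Then $1-q_3^2-q_4^2=F(\sin\omega)$ for an even polynomial $F$ of degree at most $2m$. On $[-1,1]$ we have $1\ge F\ge1-3a^2>0.99$. Substituting $\omega=\pi/2+iv$ gives

$$
F(\cosh v)=1+\Big(\sqrt{a^2-\gamma^2}\,\sinh v+\gamma\sinh mv\Big)^2+b^2\sinh^22v, \tag{10}
$$

so $F$ is positive on the whole real line.

We complete the Jones matrix by spectral factorization, as is done for composite pulses [12]. Write $F(y)=|H(iy)|^2$, where $H$ is the real polynomial of degree at most $m$ that has $H(0)>0$ and all its zeros in the open left half-plane. It depends continuously on $\gamma$, because $F(0)\ne0$ and the reciprocals of the zeros of $F$ therefore vary continuously. Set $P=H(i\sin\omega)$. Now $q_1$ contains only cosines of even multiples of $\omega$, and $q_2$ only sines of odd multiples. The four functions $q_j\in V_n$ are thus orthogonal, and

$$
\chi=\mathrm{diag}(w_1,w_2,\lambda_3,\lambda_4),\qquad w_1+w_2=\lambda_1+\lambda_2 .
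$$

We will show that $w_2<\lambda_2$ at $\gamma=0$, and that $w_2>w_1$ at some other $\gamma$. The latter implies $w_2>\lambda_2$, so an intermediate $\gamma$ gives the target exactly.

At $\gamma=0$ we have $H(iy)=h+ih_1y-2by^2$, with $h=\sqrt{1-a^2}$ and $h_1^2=a^2+4b(h-b)$. Therefore

$$
w_1=\lambda_4+(h-b)^2,\qquad w_2=\lambda_3+2b(h-b),
$$

and $(w_2-\lambda_3)^2=8\lambda_4(w_1-\lambda_4)$. If $w_2\ge\lambda_2$, then $w_1\le\lambda_1$ and the second condition in (3) would hold. Hence $w_2<\lambda_2$.

For general $\gamma$, let $\phi(y)$ be the continuous argument of $H(iy)$ with $\phi(0)=0$. Then $w_1-w_2=\langle F\cos2\phi\rangle$, with $y=\sin\omega$ inside averages. Since $H$ has no zeros in the closed right half-plane, Bode's gain–phase relation [13] applies:

$$
\phi(y)=\frac y\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{\ln F(\xi)}{\xi^2-y^2}\,d\xi . \tag{11}
$$

Let $\psi(y)$ be the contribution of $\xi>1$. The remainder $\phi-\psi$ is one half of the finite Hilbert transform

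$$
\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{\ln F(\xi)}{\xi-y}\,d\xi .
$$

This transform sends $\sin(k\arccos\xi)$ to $-\cos(k\arccos y)$ for $k\ge1$ [14], so it preserves mean squares in our average. Consequently $2\langle|\phi-\psi|\rangle\le\max_{[-1,1]}|\ln F|<0.011$. Together with $F>0.99$, this gives

$$
w_1-w_2\le\langle\cos2\psi\rangle+0.021 . \tag{12}
$$

Next consider the slope

$$
\mu(\gamma)=\psi'(0)=\frac1\pi\int_1^\infty\frac{\ln F(\xi)}{\xi^2}\,d\xi,
$$

which is continuous in $\gamma$ by dominated convergence. At $\gamma=0$, equation (10) gives $F(\xi)\le(1+2a\xi^2)^2$, so $\mu(0)\le2\sqrt{2a}<0.7$. At $\gamma=\gamma_0$ it gives $F\ge\max(1,\gamma_0^2e^{2mv}/4)$, where $\gamma_0^2/4=m^{-2m}$. Hence

$$
\mu(\gamma_0)\ge\frac{2m}\pi\int_{\ln m}^\infty(v-\ln m)\frac{\sinh v}{\cosh^2v}\,dv=\frac{4m}\pi\arctan\frac1m\ge\frac4\pi\cdot\frac{74}{75}>\frac54 .
$$

We may therefore fix $\gamma$ so that $\mu=5/4$.

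At this value $\psi$ is close to linear. By (10), the ratio $(F-1)/(\xi^2-1)$ increases for $\xi>1$. At $\xi=2$, where $\sinh v=\sqrt3$ and $e^v<4$, it is at most $[a+(4/m)^m/\sqrt3]^2+16b^2<1$. Thus $\ln F\le\xi^2-1$ on $[1,2]$. Splitting the integral at $\xi=2$, we obtain for $0\le y\le1$

$$
0\le\psi(y)-\mu y\le\frac1\pi\int_1^\infty\frac{\ln F(\xi)\,d\xi}{\xi^2(\xi^2-1)}\le\frac1{2\pi}+\frac\mu3<0.6 .
$$

It follows that $2.5y\le2\psi(y)\le2\pi-2.5y$, and so $\cos2\psi(y)\le\cos(2.5y)$. Since $\psi$ is odd, $\langle\cos2\psi\rangle\le J_0(2.5)<-0.048$. By (12), $w_2>w_1$, which proves (ii).

The classification (iii) now follows. Every channel with $\lambda_3>0$ is covered by (ii) for large enough $n$. Suppose that a stack with arbitrary thicknesses has $\lambda_3=0$. After diagonalizing $\chi$ we have $Q=0$, so $P$ is a finite sum of exponentials with $|P|=1$. If it had two or more terms, its highest and lowest frequencies would produce a term of $|P|^2$ that nothing cancels. Thus $P$ is a single exponential, and the eigenvalues are $(1,0,0,0)$ or $(\frac12,\frac12,0,0)$. These are obtained with no crystal and with one crystal, respectively.

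For a fixed number $n$ of crystals, the channel depends only on the $W_j$ and on which of the $2^n$ path delays coincide. There are finitely many coincidence patterns, and $SU(2)^{n+1}$ is compact. The realizable set is therefore closed, and it misses a neighbourhood of every partial dephasing channel. This completes (iii).

For the upper bound in (4), let $\delta=2(2/n)^n$ and suppose $\lambda_3<\delta$. Raise $\lambda_3$ to $\min(\lambda_2,\delta)$ at the expense of $\lambda_1$. The new channel is within $\delta$ of the target and is covered by (i) or (ii). For six crystals, if $\lambda_2>325\lambda_3$, transfer the weight $(\lambda_2-325\lambda_3)/326\le1/652$ from $\lambda_2$ to $\lambda_3$. The result satisfies (3), so $\varepsilon_6\le1/652$. For a dephasing target its process fidelity is $(\lambda_1+\lambda_2\sqrt{325/326})^2>99.8\%$, with the same total crystal thickness as in [5].

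The lower bounds come from the zeros of $P$. Suppose that at most $n$ equal crystals approximate partial dephasing within $\varepsilon$, and that $R=(2\varepsilon)^{1/n}\le1/2$. In the frame that diagonalizes the target,

$$
\langle|Q|^2\rangle\le\varepsilon,\qquad|\langle P^2\rangle-d|\le2\varepsilon .
$$

After removing a common power of $e^{i\omega/2}$, both $P$ and $Q$ are polynomials of degree at most $n$ in $z=e^{i\omega}$. With $P^*(z)=\overline{P(1/\bar z)}$, the identity $PP^*+QQ^*=1$ holds for all $z\ne0$. For $R\le|z|\le1/R$, the Cauchy–Schwarz inequality gives

$$
|QQ^*|\le\varepsilon\sum_{j=0}^n|z|^{2j-n}\le\frac{\varepsilon R^{-n}}{1-R^2}\le\frac23 . \tag{13}
$$

So $P$ has no zero in this annulus. On the unit circle it therefore has the form

$$
P=c_0\,e^{ik\omega/2}\prod_{\eta_j=1}(1-\alpha_j/z)\prod_{\eta_j=-1}(1-\bar\alpha_jz), \tag{14}
$$

with $k$ an integer, at most $n$ factors and $|\alpha_j|<R$. The signs $\eta_j$ distinguish zeros inside and outside the circle. The phase of the two products is $f=\sum_j\eta_j\,\mathrm{Im}\ln(1-\alpha_j/z)$. Since $\langle1-|P|^2\rangle\le\varepsilon$,

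$$
|M-d|\le3\varepsilon,\qquad\text{where}\quad M=\big|\langle e^{i(k\omega+2f)}\rangle\big| . \tag{15}
$$

Take $\varepsilon=\frac12(3n)^{-n}$ with $n\ge2$, so that $R=1/(3n)$. Expanding the logarithms gives

$$
\langle f^2\rangle^{1/2}\le\frac{nR}{\sqrt{2(1-R^2)}}<0.24 .
$$

If $k=0$, then $M\ge1-2\langle f^2\rangle>0.88$. If $k\ne0$, then $M\le\langle|e^{2if}-1|\rangle<0.48$. For $d=2/3$ both alternatives contradict (15), because $3\varepsilon\le1/24$. This completes (iv).

To prove (v) we need some properties of Bessel functions on $[0,1.5]$. There $J_0$ decreases from 1 and $J_1$ increases from 0. They cross near $x=1.43$, so $x_d<1.5$. On the same interval, for $|k|\ge2$,

$$
|J_k(x)|\le\frac{x^2}8\le\frac x2\Big(1-\frac{x^2}8\Big)\le J_1(x).
$$

Hence, for any $x'<x_d$, all values $|J_k(x)|$ with integer $k$ and $0\le x\le x'$ stay a fixed distance away from $d$.

Suppose that the error $\varepsilon=(c/n)^n$ is achievable for infinitely many $n$, where $0<c<\pi x_d/4$. Then $R\sim c/n$. With $\beta=\sum_j\eta_j\alpha_j$, we have $f=-\mathrm{Im}(\beta/z)+O(1/n)$ uniformly, and therefore

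$$
M=|J_k(2|\beta|)|+O(1/n). \tag{16}
$$

Shift $\omega$ so that $\beta$ is real. Then $|\beta|\le\sum_j|\mathrm{Re}\,\alpha_j|$. The subharmonic function $|\mathrm{Re}\,\zeta|$ lies below the harmonic extension of its boundary values. So for $|\zeta|\le1$,

$$
|\mathrm{Re}\,\zeta|\le\frac2\pi+\frac4\pi\sum_{l=2,4,\dots}\frac{(-1)^{l/2+1}}{l^2-1}\,\mathrm{Re}\,\zeta^l . \tag{17}
$$

We sum this inequality over $\zeta=\alpha_j/R$ and estimate the power sums $S_l=\sum_j\alpha_j^l$. By (14), $-S_l/l$ is a Fourier coefficient of $\ln|P|^2$. On the unit circle $|Q|^2\le(n+1)\varepsilon$, so $|S_l|\le l(n+1)R^n$ for large $n$. The terms with $l\le n/2$ therefore contribute $o(1)$. The remaining terms contribute $O(1)$, since $|S_l|\le nR^l$. Thus

$$
2|\beta|\le2R\Big(\frac{2n}\pi+O(1)\Big)\longrightarrow\frac{4c}\pi<x_d .
$$

Equations (15) and (16) are then incompatible for large $n$. This proves that the lower limit in (5) is at least $\pi x_d/4$.

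The bound is attained by Huffman's pulse trains [15], whose zeros lie at equally spaced angles on two reciprocal circles. Choose $k\in\{0,1\}$ with $J_k(x_d)=d$. We may assume that $n+k$ is even, since omitting one crystal does not affect the limit. In (14) take $\alpha_j=re^{2\pi ij/n}$ for $j=1,\dots,n$, with $\eta_j=1$ for the first $(n+k)/2$ indices and $\eta_j=-1$ for the others. Set

$$
|c_0|=\frac1{1+r^n},\qquad Q=\frac{2r^{n/2}}{1+r^n}\cos\frac{n\omega}2 . \tag{18}
$$

Because $|P|=|c_0|\,|1-r^nz^{-n}|$, we have $|P|^2+|Q|^2=1$. All four components lie in $V_n$, so $n$ crystals realize this design.

A geometric sum gives $|\beta|=2r\cos(\pi k/2n)/\sin(\pi/n)$. With $r=\pi x/(4n)$, the expansion (16) shows that $|\langle P^2\rangle|\to J_k(x)$ for $x$ near $x_d$. Since $J_k$ is strictly monotone there, we can choose $x=x_n\to x_d$ and the phase of $c_0$ so that $\langle P^2\rangle=d$ exactly. Moreover, $\langle Q^2\rangle\le2r^n$. The function $Q$ overlaps only the two extreme Fourier coefficients of $P$, and these have modulus at most $r^{(n-1)/2}$. Every entry of $\chi$ thus differs from the target by $O(r^{n-1/2})$. Taking $n$th roots completes the proof of (5).

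In conclusion, we have classified the channels that birefringent crystals with resolved delays can produce. They are all unital qubit channels other than partial dephasing. Six, ten and fourteen equal crystals reach every unital channel within errors of $1.6\times10^{-3}$, $2.1\times10^{-7}$ and $3\times10^{-12}$, respectively. By (4), the optimal number of equal crystals for an error $\varepsilon$ is $(1+o(1))\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$, a scaling that also occurs in Hamiltonian simulation [16]. A thick crystal acts as several aligned thin ones, so the lower bounds extend to stacks of integer thicknesses that total $n$ units. In particular, the isotropic depolarizer of [4] has the least total thickness among such stacks. These results are theoretical and assume ideal wave plates, with a general rotation between successive crystals. The worst-case constant, which (4) and (5) place between 1.12 and 2, remains open, as does the best rate per crystal when thicknesses are unrestricted.
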